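\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand*{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{A short proof that the ER-SpUD algorithm recovers\\ sparsely used dictionaries from $O(n\log n)$ samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y=AX$, where $A$ is an invertible $n\times n$ matrix and $X$ is a sparse random $n\times p$ matrix. Adamczak, and independently B{\l}asiok and Nelson, proved that the all-pairs version of the ER-SpUD algorithm finds the rows of $X$ from $Y$ with high probability once $p\ge Cn\log n$. We give a short, self-contained proof. It replaces the two-stage analysis of the underlying linear programs by a lower bound on their directional derivative at the desired solution, and needs no probabilistic tools beyond the inequalities of Jensen, H\"older and Markov.
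\end{abstract}

\section{Introduction}

In dictionary learning one looks for a basis in which given data vectors become sparse. Spielman, Wang and Wright \cite{SWW} studied the following exact form of this task.

\begin{framed}
\noindent\textbf{The recovery problem.}
We observe $Y=AX$, where $A$ is an unknown invertible $n\times n$ matrix and $X$ is an unknown sparse $n\times p$ matrix. Find the rows of $X$, up to order and nonzero scalar factors.
\end{framed}

The matrix $A$ is arbitrary, whereas $X$ is random. We use the model in the form given in \cite{Adamczak}, which allows nonsymmetric coefficients and an atom at zero.

\begin{framed}
\noindent\textbf{The Bernoulli-Subgaussian model with parameter $\theta$.}
The entries of $X$ are $X_{ij}=\chi_{ij}R_{ij}$, with all the factors independent, and
\begin{itemize}
\item $\chi_{ij}$ equals $1$ with probability $\theta$ and $0$ otherwise;
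\item the $R_{ij}$ are copies of a variable $R$ with $\E R=0$, $\mu:=\E|R|\ge 1/10$ and $\p(|R|\ge t)\le 2e^{-t^2/2}$ for all $t>0$.
\end{itemize}
\end{framed}

The ER-SpUD algorithm produces candidates for the rows of $X$ by linear programming. We are concerned with the following version.

\begin{framed}
\noindent\textbf{Modified ER-SpUD(DC).}
For all $1\le i<j\le p$ such that $r_{ij}=Ye_i+Ye_j$ is nonzero:
\begin{enumerate}
\item find a minimizer $w$ of $\|w^TY\|_1$ on the hyperplane $r_{ij}^Tw=1$;
\item output $s_{ij}=w^TY$.
\end{enumerate}
\end{framed}

If $\p(R=0)=0$, a greedy choice of the sparsest candidates then identifies $X$ and $A$, see \cite{SWW,LuhVu}. That second stage is not part of the theorem below.

The original algorithm used only $p/2$ disjoint pairs of columns, and was shown in \cite{SWW} to succeed for $2/n\le\theta\le\alpha/\sqrt n$ and $p\ge Cn^2\log^2n$. It was conjectured there that $Cn\log n$ columns suffice. This order cannot be improved when $\theta$ is of order $1/n$, since with fewer columns $X$ is likely to have a zero row. Luh and Vu \cite{LuhVu} established the main concentration estimate for $p\ge Cn\log^4n$. Adamczak \cite{Adamczak} and, independently, B{\l}asiok and Nelson \cite{BN} introduced the all-pairs version and proved the conjectured bound for it. The latter paper also shows that the original version can require $n^{1.99}$ columns. Our purpose is to give a simpler proof of the following statement, which is the main theorem of \cite{Adamczak}.

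\begin{theorem}\label{thm:main}
There are absolute constants $C,\alpha>0$ with the following property. Suppose that $X$ follows the Bernoulli-Subgaussian model with
\[
\frac2n\le\theta\le\frac{\alpha}{\sqrt n},
\]
and that $p\ge Cn\log n$. Then, with probability at least $1-1/p$, every row of $X$ has a nonzero multiple among the outputs $s_{ij}$ of the modified ER-SpUD algorithm.
\end{theorem}

Both earlier proofs follow \cite{SWW} in analysing each linear program in two stages. The first stage confines the minimizer to a small set of coordinates. It conditions on part of $X$ and applies a uniform law of large numbers to submatrices that depend on the pair $(i,j)$. This law is proved in \cite{BN} by generic chaining, and in \cite{Adamczak}, more simply, by Talagrand's contraction principle and Bernstein's inequality. The second stage, Lemma~12 of \cite{SWW} or a variant of it, solves the program restricted to those coordinates and requires further concentration estimates.

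We dispense with both stages by estimating the directional derivative of the objective at the desired solution. This derivative is a sum of independent terms and does not involve the constraint. Hence one deviation bound for each row of $X$ serves all the linear programs at once, and the constraint enters only in the computation of an expectation. Moreover, each term is either linear or the absolute value of a linear function, so the work of the contraction principle is done by the identity $\max(a,b)+\min(a,b)=a+b$.

Directional derivatives are a familiar tool in this area. They were used for local identifiability of dictionaries by Gribonval and Schnass \cite{GS} and by Wu and Yu \cite{WuYu}, and concentration of subdifferentials is central to \cite{BJS}. The principle that their uniform convergence lets a sample average inherit a sharp minimizer appears in the work of Shapiro and Homem-de-Mello \cite{SH}. Other borrowed ideas are credited where they occur. No result of the cited papers is used in the proof.

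\paragraph{Remark}
The proof gives $\alpha=1/8$ and a failure probability of at most $4n^2e^{-cp/n}$, with an absolute constant $c>0$. Thus $p\ge C'n\log(n/\eta)$ columns suffice for success with probability $1-\eta$, as in \cite{BN}.

\section{Proof of Theorem \ref{thm:main}}

We first state the deviation bound, Proposition \ref{prop:deviation}, and then deduce the theorem in four steps. The proposition itself is proved in Section \ref{sec:deviation}.

Throughout, $2/n\le\theta\le1/(8\sqrt n)$ and $p\ge2$. We write $[n]=\{1,\ldots,n\}$ and $B_1^n=\{v\in\R^n\colon\|v\|_1\le1\}$. The columns of $X$ are denoted by $Z_1,\ldots,Z_p$, and $\xi=(\xi_1,\ldots,\xi_n)$ is a random vector with the law of one column. Integration of the tail bound gives
\begin{equation}\label{eq:moments}
\E R^{2r}\le 2^{r+1}r!\quad(r=1,2,\ldots),\qquad\text{in particular}\quad \E R^2\le4,\quad\E R^4\le16.
\end{equation}

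For $k\in[n]$ and $v,x\in\R^n$ put
\[
d_k(v,x)=\begin{cases}\sgn(x_k)\,v^Tx&\text{if }x_k\ne0,\\ |v^Tx|&\text{if }x_k=0,\end{cases}
\qquad\qquad D_k(v)=\sum_{l=1}^pd_k(v,Z_l).
\]
Thus $D_k(v)$ is the one-sided derivative of $z\mapsto\|z^TX\|_1$ at the basis vector $e_k$ in the direction $v$. It is continuous and positively homogeneous in $v$.

\begin{prop}\label{prop:deviation}
Let $k\in[n]$ and $W_k=\max_{v\in B_1^n}\big(\E D_k(v)-D_k(v)\big)$. For $0<\delta\le1$,
\[
\p\Big(W_k\ge\delta p\sqrt{\theta/n}\Big)\le2n\exp\Big(-\frac{\delta^2p}{48n}\Big).
\]
\end{prop}

\subsection{Main steps of the proof of Theorem \ref{thm:main}}

\noindent\textbf{Step 1.} Reduction to positivity of $D_k$.
\medskip

As in \cite{SWW}, substitute $z=A^Tw$ and set $b=Z_i+Z_j$. The program for the pair $(i,j)$ becomes
\begin{equation}\label{eq:LP}
\text{minimize }\|z^TX\|_1\text{ subject to }b^Tz=1,
\end{equation}
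and its output is $s_{ij}=z^TX$. If $b_k\ne0$, the feasible points are $z=(e_k+v)/b_k$ with $b^Tv=0$. Summing the inequality $|x_k+v^Tx|\ge|x_k|+d_k(v,x)$ over the columns of $X$, we get
\[
\|(e_k+v)^TX\|_1\ge\|e_k^TX\|_1+D_k(v).
\]
Therefore $e_k/b_k$ is the unique solution of \eqref{eq:LP}, provided that
\begin{equation}\label{eq:criterion}
D_k(v)>0\quad\text{for all }v\ne0\text{ with }b^Tv=0.
\end{equation}

\medskip
\noindent\textbf{Step 2.} Positivity holds in expectation.
\medskip

Following \cite{SWW}, we consider sparse vectors with one dominant entry. Call $b\in\R^n$ \emph{$k$-peaked} if $b_k\ne0$, all other entries satisfy $|b_m|\le|b_k|/2$, and at most $1/(4\theta)$ of these other entries are nonzero.

\begin{lemma}\label{le:mean}
If $b$ is $k$-peaked, $b^Tv=0$ and $v\ne0$, then $\E d_k(v,\xi)>10^{-5}\sqrt{\theta/n}\,\|v\|_1$.
\end{lemma}

The two estimates \eqref{eq:sparse} and \eqref{eq:flat} below have their origin in \cite{SWW}. The first is the idea behind Lemma~12 there, and the second is Lemma~16 there, up to the constant and the symmetry assumption.

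\begin{proof}
The function $f(u)=\E|u^T\xi|$ is a seminorm on $\R^n$, invariant under permutations of coordinates. Since the $\xi_m$ are independent and centered, Jensen's inequality shows that $f(u)$ does not increase when some coordinates of $u$ are replaced by zeros. This yields two lower bounds.

First, for $J\subseteq[n]$, replace the coordinates outside $J$ by zeros and keep only the outcomes in which exactly one $\xi_m$, $m\in J$, is nonzero. This gives
\begin{equation}\label{eq:sparse}
f(u)\ge\mu\theta(1-\theta)^{|J|-1}\sum_{m\in J}|u_m|.
\end{equation}
Second, let $u^+,u^-$ be the positive and negative parts of $u$, and let $S=\xi_1+\dots+\xi_n$. Then
\[
2f(u)\ge f(u^+)+f(u^-)\ge f(u^++u^-)\ge\frac{\|u\|_1}{n}\,\E|S|,
\]
where the last step averages $u^++u^-$ over its $n$ cyclic shifts. We have $\E S^2\ge n\theta/100$, while \eqref{eq:moments} and $n\theta\ge2$ give $\E S^4\le16n\theta+48(n\theta)^2\le64(n\theta)^2$. By H\"older's inequality, $\E|S|\ge(\E S^2)^{3/2}(\E S^4)^{-1/2}\ge\sqrt{n\theta}/8000$. Hence
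\begin{equation}\label{eq:flat}
f(u)\ge\frac1{16000}\sqrt{\theta/n}\,\|u\|_1.
\end{equation}

Now take $u=v-v_ke_k$ and $J=\supp b\setminus\{k\}$. In the decomposition
\[
d_k(v,\xi)=v_k|\xi_k|+\sgn(\xi_k)\,u^T\xi+\ind{\xi_k=0}|u^T\xi|
\]
(with $\sgn0=0$), the variable $u^T\xi$ is centered and independent of $\xi_k$. Thus
\[
\E d_k(v,\xi)\ge(1-\theta)f(u)-\mu\theta|v_k|.
\]
From $b^Tv=0$ we get $\sum_{m\in J}|u_m|\ge2|v_k|$, and in particular $\|u\|_1\ge\frac23\|v\|_1$. Also $(1-\theta)^{|J|}\ge1-\theta|J|\ge\frac34$, so \eqref{eq:sparse} gives $(1-\theta)f(u)\ge\frac32\mu\theta|v_k|$. Using \eqref{eq:flat}, we conclude that
\[
\E d_k(v,\xi)\ge\frac{1-\theta}{3}f(u)\ge\frac14f(u)\ge\frac1{96000}\sqrt{\theta/n}\,\|v\|_1.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Step 3.} Some two columns have a $k$-peaked sum.
\medskip

As in \cite{Adamczak}, we find the two columns one after the other, requiring their $k$-th entries to reach a threshold which the other entries do not exceed. Choosing a median of $\|\xi\|_\infty$ as the threshold reduces the computation to union bounds.

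\begin{lemma}\label{le:pairs}
For each $k\in[n]$, with probability at least $1-2e^{-p/(4800n)}$ there are $i<j$ such that $Z_i+Z_j$ is $k$-peaked.
\end{lemma}

\begin{proof}
Let $t\ge0$ be a median of $\|\xi\|_\infty$. If $t>0$, the union bound gives $\p(|\xi_k|\ge t)\ge1/(2n)$. If $t=0$, we use instead $\p(\xi_k\ne0)\ge(\E|\xi_k|)^2/\E\xi_k^2\ge\theta/400\ge1/(200n)$. In either case, after replacing $X$ by $-X$ if necessary,
\[
\p(\xi_k\ge t,\ \xi_k>0)\ge\frac1{400n}.
\]
Put $s=1/(8\theta)$. For $J\subseteq[n]\setminus\{k\}$ with $|J|\le s$, say that $x\in\R^n$ is \emph{$J$-good} if
\begin{itemize}
\item[(a)] $x_k\ge t$ and $x_k>0$;
\item[(b)] the other entries of $x$ lie in $[-t,t]$, at most $s$ of them are nonzero, and those indexed by $J$ vanish.
\end{itemize}
For $x=\xi$, the three requirements in (b) fail with probabilities at most $1/2$, $\theta n/s=8\theta^2n\le1/8$ and $\theta|J|\le1/8$, respectively. Since (a) and (b) are independent, $\xi$ is $J$-good with probability at least $q=1/(1600n)$.

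Let $Z_i$ be the first $\emptyset$-good column with $i\le p/2$, and set $J=\supp Z_i\setminus\{k\}$. Then let $Z_j$ be the first $J$-good column with $j>p/2$. The two halves of $X$ are independent, so the probability that one of these searches fails is at most $2(1-q)^{\lfloor p/2\rfloor}\le2e^{-qp/3}$. If both succeed, the supports of $Z_i$ and $Z_j$ meet only at $k$. The $k$-th entry of $Z_i+Z_j$ is then positive and at least $2t$, while the other entries lie in $[-t,t]$ and at most $2s=1/(4\theta)$ of them are nonzero.
\end{proof}

\medskip
\noindent\textbf{Step 4.} Conclusion.
\medskip

Let $\delta=10^{-5}$ and $c=\delta^2/48$. By Proposition \ref{prop:deviation} and Lemma \ref{le:pairs}, outside an event of probability at most $4n^2e^{-cp/n}$ the following holds for every $k\in[n]$: we have $W_k\le\delta p\sqrt{\theta/n}$, and some $b=Z_i+Z_j$ with $i<j$ is $k$-peaked. For $v\ne0$ with $b^Tv=0$, homogeneity and Lemma \ref{le:mean} then give
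\[
D_k(v)\ge p\,\E d_k(v,\xi)-W_k\|v\|_1>0.
\]
This is \eqref{eq:criterion}, so the algorithm outputs $s_{ij}=e_k^TX/b_k$. The dependence of $b$ on $X$ causes no difficulty, since Lemma \ref{le:mean} is a deterministic statement about all $k$-peaked vectors.

Finally, $p\le(2n/c)e^{cp/(2n)}$ and $n\ge2$. Hence, for $p\ge Cn\log n$ with a large enough absolute constant $C$,
\[
p\cdot4n^2e^{-cp/n}\le\frac8c\,n^3e^{-cp/(2n)}\le\frac8c\,n^{3-cC/2}\le1.
\]
Theorem \ref{thm:main} follows, with $\alpha=1/8$.\qed

\section{Proof of Proposition \ref{prop:deviation}}\label{sec:deviation}

We compare $W_k$ with the $\ell_\infty$ norm of a randomly signed sum of the columns. The idea of such a comparison is taken from \cite{Adamczak}, where it is applied to the objective itself by means of the symmetrization and contraction inequalities \cite[Lemma 6.3 and Theorem 4.12]{LT}. The next lemma is the special case of these that we need, and it has a direct proof.

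\begin{lemma}\label{le:replace}
Let $g\colon B_1^n\to\R$ be continuous, let $\lambda>0$, and let $\varepsilon$ be a uniform random sign independent of $\xi$. Then
\[
\E\max_{v\in B_1^n}e^{g(v)+\lambda(\E d_k(v,\xi)-d_k(v,\xi))}\le\E\max_{v\in B_1^n}e^{g(v)+2\lambda\varepsilon v^T\xi}.
\]
\end{lemma}

\begin{proof}
For continuous $h\colon B_1^n\to\R$ let $\Gamma(h)=\max_{v\in B_1^n}e^{g(v)+2\lambda h(v)}$. The functional $\Gamma$ is convex and nondecreasing. Write $\varphi(v)=d_k(v,\xi)$ and $y(v)=v^T\xi$. By convexity and Jensen's inequality, the left-hand side is
\[
\E\,\Gamma\Big(\frac{\E\varphi-\varphi}2\Big)\le\frac{\Gamma(\E\varphi)+\E\,\Gamma(-\varphi)}2\le\E\,\frac{\Gamma(\varphi)+\Gamma(-\varphi)}2.
\]
It remains to check that $\Gamma(\varphi)+\Gamma(-\varphi)\le\Gamma(y)+\Gamma(-y)$ for every value of $\xi$. If $\xi_k\ne0$, then $\varphi=y$ or $\varphi=-y$, and equality holds. If $\xi_k=0$, then $\varphi=|y|$, and we add the relations
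\[
\Gamma(|y|)=\max\{\Gamma(y),\Gamma(-y)\},\qquad\Gamma(-|y|)\le\min\{\Gamma(y),\Gamma(-y)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deviation}]
Let $\varepsilon_1,\ldots,\varepsilon_p$ be independent uniform signs, independent of $X$. For $l=1,\ldots,p$ in turn, replace the $l$-th term $\E d_k(v,Z_l)-d_k(v,Z_l)$ in the definition of $W_k$ by $2\varepsilon_lv^TZ_l$. No replacement increases the exponential moment: condition on everything except $(Z_l,\varepsilon_l)$ and apply Lemma \ref{le:replace}, with $g$ equal to $\lambda$ times the sum of the other $p-1$ terms. Therefore
\[
\E e^{\lambda W_k}\le\E\exp\Big(2\lambda\Big\|\sum_{l=1}^p\varepsilon_lZ_l\Big\|_\infty\Big)
\le\sum_{m=1}^n\sum_{\pm}\E\exp\Big(\pm2\lambda\sum_{l=1}^p\varepsilon_lX_{ml}\Big)
=2n\big(\E\cosh(2\lambda\xi_1)\big)^p.
\]
For $0<\lambda\le1/2$, the moment bounds \eqref{eq:moments} give
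\[
\E\cosh(2\lambda\xi_1)\le1+2\theta\sum_{r\ge1}\frac{(2\lambda)^{2r}}{1\cdot3\cdots(2r-1)}
\le1+8\theta\lambda^2\sum_{r\ge1}3^{1-r}\le e^{12\theta\lambda^2}.
\]
By Markov's inequality,
\[
\p\Big(W_k\ge\delta p\sqrt{\theta/n}\Big)\le2n\exp\Big(12\theta\lambda^2p-\lambda\delta p\sqrt{\theta/n}\Big).
\]
The choice $\lambda=\delta/(24\sqrt{\theta n})\le1/2$ completes the proof.
\end{proof}

\end{document}
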